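# The Closed String Final State of D-Branes Decaying with Flux

Claude

*Autonomous unpublished manuscript*

**Abstract**

We determine the closed string state produced at disk level by an unstable D$p$-brane wrapped on any flat $p$-torus, with any constant subcritical electric and magnetic flux, in bosonic and type II string theory. The joint spectrum of energy, winding and momentum is obtained in closed form, up to terms exponentially small in the energy. The mean winding and momentum per unit energy take their Born–Infeld values, with no power corrections. We then project the multi-string state onto a large total energy and a definite string charge. The energies of the strings follow the Poisson–Dirichlet law, whatever the flux, and their windings fluctuate like the increments of a Brownian bridge. The heaviest string carries on average 62.4% of the energy and of the string charge.

## 1. Closed Strings from Unstable D-Branes with Flux

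The rolling tachyon boundary states of Sen [1] describe the homogeneous decay of a D-brane exactly in $\alpha'$. Lambert, Liu and Maldacena [2] computed the closed string radiation that they source (see also [3], and [4] for type II). For a bosonic D0-brane they found that the strings in an energy range $dE$ together carry energy $dE$ at large $E$. The total diverges. With a cutoff at the brane mass, this is usually read as complete conversion of the brane into closed strings.

Worldvolume flux gives a sharper test, because the open string theory predicts how much charge accompanies the energy. Write $F_{0i}=e_i$, $F_{ij}=b_{ij}$, and introduce the positive matrix $h=1-b^2$. For homogeneous fields the effective Lagrangian is

$$\mathcal L=-V(T)\sqrt{\det(1+b)}\,\sqrt{\kappa^2-\dot T^2},\qquad \kappa^2=1-\vec e\cdot h^{-1}\vec e .\tag{1.1}$$

The flux is subcritical when $\kappa^2>0$. As $V\to0$ the system becomes a mixture of string fluid [5] and tachyon matter. Its electric flux $\vec\Pi$, momentum density $\vec{\mathcal P}=-b\vec\Pi$ and tachyon momentum $\Pi_T$ are related to the energy density $\mathcal H$ by

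$$\frac{\vec\Pi}{\mathcal H}=h^{-1}\vec e,\qquad \frac{\vec{\mathcal P}}{\mathcal H}=-b\,h^{-1}\vec e,\qquad \frac{\Pi_T}{\mathcal H}\to\kappa .\tag{1.2}$$

For $b=0$, Sen [6] argued that each final string has winding $\vec e$ per unit energy, using entropy and an assumed boost symmetry along a compact direction. Unwound strings are indeed suppressed [7]. Gutperle and Yi [8] derived this ratio for the bosonic D1-brane on a circle. They used a leading order saddle point, replaced the winding sum by an integral, and left higher branes as an expectation. The same saddle was later found for electrified branes near NS5-branes [9,10], and the open string channel of the total emission was studied further in [11].

We go beyond these results in two ways. First, we find the one-string spectrum to all orders in $1/E$, for every $p$, every torus and every subcritical $F$. The answer is (3.8). It reproduces (1.2) string by string, and the mean charges have no power corrections.

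Second, we ask how the energy and charge of one brane are shared among its decay products. A divergent mean spectrum with a cutoff does not answer this. In two-dimensional string theory, Klebanov, Maldacena and Seiberg [12] showed that the exact final state is the disk level coherent state projected onto definite energy. We carry out this projection in the critical theories, fixing the string charge as well. The resulting joint distribution of the strings is (4.8). To our knowledge it is new even for the D0-brane.

## 2. Boundary state

We set $\alpha'=1$ and treat the two theories together, with

$$(D,\beta)=(26,\,2\pi)\ \ \text{(bosonic)},\qquad (D,\beta)=(10,\,\sqrt2\,\pi)\ \ \text{(type II)}.$$

A single brane, non-BPS in type II, wraps $\mathbb R^p/2\pi\Lambda$. The other $d=D-1-p$ spatial directions are noncompact. The volume is $V_p=(2\pi)^p|\Lambda|$, where $|\Lambda|$ is the covolume of the lattice $\Lambda$. A closed string has energy $E=P^0$, winding $w\in\Lambda$, torus momentum $\vec P$ and transverse momentum $k$. Its chiral momenta along the brane are $p_{L,R}=P\pm w$, with $w^0=0$.

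Our input is the disk amplitude at $F=0$ for the tachyon profile $e^{X^0}$, or $e^{X^0/\sqrt2}$ in type II [2,4]. It is evaluated in the gauge without timelike oscillators, where it factorizes into a temporal and a spatial part. It vanishes unless $\vec P=0$. For given $w$, $k$ and mass level, each left-moving physical state is paired with one right-moving state. If the energy is $\mathcal E$, each pair has an amplitude of modulus

$$|\mathcal A|=\frac{\pi\,\mathcal N_pV_p}{\sinh(\beta\mathcal E/2)},\qquad \mathcal N_p=2^{(6-D)/4}\sqrt\pi\,(2\pi)^{D/2-2-p}.\tag{2.1}$$

In the R-R sector $\sinh$ is replaced by $\cosh$. Here $\mathcal N_p$ is the standard boundary state normalization [2,13]. In type II the extra $\sqrt2$ of a non-BPS brane has cancelled the $1/\sqrt2$ in the time integrals of [4].

We turn on flux by chiral Lorentz transformations, as in [14,15], but for a general $F$. Any $B$-field is included in $F$, and $\vec P$ is the mechanical momentum. The gluing condition is $(\eta+F)\alpha_n+(\eta-F)\bar\alpha_{-n}=0$. The open string metric

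$$G=(\eta\pm F)\,\eta^{-1}(\eta\mp F)$$

has $G^{00}=-1/\kappa^2$, so the marginal tachyon profile depends on $\kappa X^0$.

Choose a matrix $O$ with $O^T\eta O=G^{-1}$ that sends the unit covector $\kappa\,dx^0$ to the time axis. Both $O(\eta+F)$ and $O(\eta-F)$ are then Lorentz transformations. Apply the first to the left movers and the second to the right movers, including the worldsheet fermions. The gluing condition becomes Neumann, the boundary interaction becomes that of $F=0$, and the chiral physical state spaces are mapped unitarily.

The transformed momentum and winding are

$$\hat P=OJ,\qquad \hat w=O\,(Gw+F\eta^{-1}J),\qquad J_\mu=P_\mu+F_{\mu\nu}w^\nu .$$

The spatial part of $\hat P$ vanishes exactly when $J_i=0$. In that case $\hat w^0$ is proportional to $w^0+(G^{-1}F\eta^{-1})^{00}J_0$, which is zero because $G^{-1}F\eta^{-1}$ is antisymmetric. The transformed state is therefore of the type covered by (2.1), with

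$$\vec P=-b\,w,\qquad \mathcal E=\frac{E-\vec e\cdot w}{\kappa}.\tag{2.2}$$

Level matching is automatic, since $w\cdot bw=0$.

The boundary state carries the Born–Infeld factor $\kappa\sqrt{\det(1+b)}$. The integral over $x^0$ of a profile depending on $\kappa x^0$ supplies a Jacobian $1/\kappa$. Thus (2.1) is multiplied only by $\sqrt{\det(1+b)}$. In particular, the prefactor $\sqrt{1-e^2}$ in the D1 amplitude of [8] cancels. We will need this absolute normalization.

The mass shell is $E^2=w\cdot hw+k^2+m_N^2$, where $m_N$ is the oscillator mass. It is convenient to define

$$y=h^{1/2}w\in L\equiv h^{1/2}\Lambda,\qquad q=(y,k),\qquad v=(h^{-1/2}\vec e,\,0),\qquad \gamma=\frac1\kappa=\frac1{\sqrt{1-v^2}} .$$

Then $|L|=\det(1+b)\,|\Lambda|$, and

$$E^2=q^2+m_N^2,\qquad \mathcal E=\gamma\,(E-v\cdot q).\tag{2.3}$$

The mean number of strings in one species is $|\mathcal A|^2\,d^dk/[2EV_p(2\pi)^d]$. Collecting the constants gives the emission measure $\mu$:

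$$\mu=\frac{W(\mathcal E)}{E}\,\nu,\qquad \int\nu\equiv 2^{1-D/2}\,|L|\sum_Nd_N\sum_{y\in L}\int d^dk .\tag{2.4}$$

Here $d_N$ counts chiral physical states, NS and R together in type II. In the bosonic theory $W=1/[4\sinh^2(\beta\mathcal E/2)]$. In type II the two sectors have equal degeneracies, so $W$ is the average of this function and $1/[4\cosh^2(\beta\mathcal E/2)]$.

We restrict $\mu$, but not $\nu$, to $E\ge E_0$ for some fixed $E_0>2/(1-|v|)$. This removes the infrared problems of the closed string tachyon and of soft massless quanta. Since $m_N^2\ge-4$ we have $|q|\le E+2$, and hence

$$W=e^{-\beta\mathcal E}\left[1+O(e^{-\Delta E})\right],\qquad \Delta=\beta\gamma\,(1-|v|)>0 .\tag{2.5}$$

Everything below follows from (2.3)–(2.5), with the torus and the flux held fixed.

## 3. Cylinder amplitude and the decay of D$p$ with flux

The cylinder is known to control the total emission [2,8,11] and, more generally, the asymptotics of disk one-point functions [16]. We use it to resolve the emission in both energy and charge.

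With $t=2\tau/\pi$, the sum $\sum_N d_Ne^{-\tau m_N^2}$ equals $\eta(it)^{-24}$ in the bosonic theory and $\vartheta_2(it)^4\eta(it)^{-12}$ in type II. A modular transformation gives

$$\sum_Nd_Ne^{-\tau m_N^2}=\Big(\frac{2\tau}{\pi}\Big)^{D/2-1}\sum_{j\ge0}c_j\,e^{\beta^2(1-j)/4\tau}.\tag{3.1}$$

The coefficients are $c_j=1,24,324,\dots$ and $c_j=1,-8,36,\dots$ respectively, and $|c_j|\le e^{O(\sqrt j)}$.

Now integrate over $k$ and Poisson resum over $y$. For any $\zeta\in\mathbb C^{D-1}$ the prefactors combine to $\sqrt{\pi/\tau}$, so that

$$\int\nu\,e^{-\tau E^2+\zeta\cdot q}=\sum_{j\ge0}\sum_{\xi\in L^*}c_j\int_{-\infty}^{\infty}dE\,e^{-\tau E^2}\cosh\Omega E,\qquad \Omega^2=\beta^2(1-j)+(\zeta+2\pi i\xi)^2 .\tag{3.2}$$

We take $\operatorname{Re}\Omega\ge0$. The lowest open string state appears with coefficient one, which checks the normalization (2.4).

To move the Gaussian to high energy, act on (3.2) with $\sum_r\sigma^{2r}(-\partial_\tau)^r/(2r)!$. This inserts $\cosh\sigma E$ on both sides. On the left it can be done under the integral, since $\nu$ grows only exponentially in $E$. On the right, the suprema of the terms over the complex disk $|\tau'-\tau|\le\tau/2$ are summable. Cauchy's estimate then bounds the summed $r$-th derivatives by a constant times $r!\,(2/\tau)^r$, so the double series converges absolutely.

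Choose $\zeta=\beta\gamma v+\lambda$ and $\sigma=2\tau\omega-\beta\gamma$, and let

$$g_\omega(E)=\sqrt{\tau/\pi}\;e^{-\tau(E-\omega)^2}.$$

Multiplying by $2\sqrt{\tau/\pi}\,e^{-\tau\omega^2}$ gives the exact identity

$$\int\nu\,e^{\zeta\cdot q}\Big[g_\omega(E)e^{-\beta\gamma E}+g_\omega(-E)e^{\beta\gamma E}\Big]=\sum_{j,\xi,\pm}c_j\,e^{\omega\chi+\chi^2/4\tau},\qquad \chi=\pm\Omega-\beta\gamma .\tag{3.3}$$

The first term on the left is $\int\nu\,g_\omega\,e^{-\beta\mathcal E+\lambda\cdot q}$, which is essentially the quantity we want.

We now let $\operatorname{Re}\omega\to\infty$ at any fixed $\tau>0$. We keep $\operatorname{Im}\omega$ and $\operatorname{Re}\lambda$ bounded, and allow any $\operatorname{Im}\lambda$. The second term on the left of (3.3) is then $O(e^{-\tau(\operatorname{Re}\omega)^2/2})$. So is the contribution of the region $E^2<E_0^2$.

To estimate the right side, write $\zeta+2\pi i\xi=A+iB$ with $A$ and $B$ real, and put $x=\operatorname{Re}\Omega$. For $x>0$, the real and imaginary parts of $\Omega^2$ give

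$$x^2-\frac{(A\cdot B)^2}{x^2}=\beta^2(1-j)+A^2-B^2 .$$

By the Cauchy–Schwarz inequality,

$$(x^2-A^2)\Big(1+\frac{B^2}{x^2}\Big)\le\beta^2(1-j).$$

For $j\ge1$ this forces $x\le|A|$. For $j=0$ it gives $x^2\le\beta^2+A^2$, and substituting this bound into $B^2/x^2$ improves it to

$$x^2\le\beta^2+A^2-\frac{\beta^2B^2}{\beta^2+A^2+B^2}.\tag{3.4}$$

In all cases $\operatorname{Re}\chi$ is bounded, while $(\operatorname{Im}\chi)^2\ge\beta^2(j-1)+B^2-A^2$. The factors $e^{\chi^2/4\tau}$ therefore make the sum in (3.3) converge, with a bound uniform in $\operatorname{Im}\lambda$. Every term with $j\ge1$ or with the lower sign has $\operatorname{Re}\chi\le-\Delta+|\operatorname{Re}\lambda|$.

The remaining terms have $\chi=\psi(\lambda+2\pi i\xi)$, where

$$\psi(\lambda)=\sqrt{\beta^2+(\beta\gamma v+\lambda)^2}-\beta\gamma .\tag{3.5}$$

For imaginary argument $\beta^2+A^2=\beta^2\gamma^2$, and (3.4) implies

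$$\operatorname{Re}\psi(ia)\le-\frac{\beta}{2\gamma}\,\frac{a^2}{\beta^2\gamma^2+a^2},\qquad a\in\mathbb R^{D-1}.\tag{3.6}$$

In particular, $\int\nu\,g_\omega e^{-\beta\mathcal E}$ stays bounded as $\omega\to\infty$.

It remains to replace $e^{-\beta\mathcal E}$ by $W$. By (2.5) and $|q|\le E+2$, the error is at most a constant times

$$\int_{E\ge E_0}\nu\,|g_\omega|\,e^{-\beta\mathcal E}\,e^{-(\Delta-|\operatorname{Re}\lambda|)E}.$$

Completing the square, this is $e^{-(\Delta-|\operatorname{Re}\lambda|)\operatorname{Re}\omega}$ times a bounded integral of the kind just considered. We conclude that

$$S(\omega,\lambda)\equiv\int\mu\,E\,g_\omega(E)\,e^{\lambda\cdot q}=\sum_{\xi\in L^*}e^{\omega\psi_\xi+\psi_\xi^2/4\tau}+O\big(e^{-(\Delta-|\operatorname{Re}\lambda|)\operatorname{Re}\omega}\big),\tag{3.7}$$

where $\psi_\xi=\psi(\lambda+2\pi i\xi)$.

For $\lambda$ in a small complex neighborhood of zero, the terms with $\xi\ne0$ have $B$ bounded away from zero. By (3.4) they are exponentially small. The term $\xi=0$ is a Gaussian integral, and we reach our first main result:

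$$\boxed{\ \int\mu\,E\,g_\omega(E)\,e^{\lambda\cdot q}=\int dE\,g_\omega(E)\,e^{E\psi(\lambda)}+O(e^{-c\operatorname{Re}\omega})\ }\tag{3.8}$$

for some $c>0$. At any fixed Gaussian energy resolution, the number of strings is therefore $dE/E$, and $E\psi(\lambda)$ generates the cumulants of their charges.

The expansion of (3.5) is

$$\psi(\lambda)=v\cdot\lambda+\tfrac12\lambda\cdot\Sigma\lambda+O(\lambda^3),\qquad \Sigma=\frac{1-vv^T}{\beta\gamma}.$$

Inserting $e^{-\lambda\cdot vE}$ into (3.8) only shifts $\omega$ and rescales both sides. Cauchy's formula lets us differentiate in $\lambda$ while keeping the error exponentially small. With $\langle\,\cdot\,\rangle_\omega=\int\mu\,E\,g_\omega\,(\cdot)$ we get, up to such errors,

$$\langle1\rangle_\omega=1,\qquad \langle q-vE\rangle_\omega=0,\qquad \big\langle(q-vE)(q-vE)^T\big\rangle_\omega=\omega\,\Sigma .\tag{3.9}$$

In the original variables the second equation reads

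$$\langle w\rangle_\omega=h^{-1}\vec e\;\langle E\rangle_\omega,\qquad \langle\vec P\rangle_\omega=-b\,h^{-1}\vec e\;\langle E\rangle_\omega .\tag{3.10}$$

The relative fluctuations are of order $E^{-1/2}$, so (2.3) also gives $m_N/E\to\kappa$ in probability. These are the three relations (1.2), with tachyon matter identified as oscillator mass.

For $p=1$ we recover the ratio found in [8], now without power corrections. In general the winding need not be parallel to the electric field. For example, $p=3$ with only $b_{12}$ nonzero gives $h^{-1}\vec e=\big(e_1/(1+b_{12}^2),\,e_2/(1+b_{12}^2),\,e_3\big)$.

Equation (3.7) also shows when the winding sum may be replaced by an integral. For a D1-brane on a large circle of radius $R$, the terms $\xi=\pm1/R$ have

$$\psi_\xi=\pm\frac{2\pi i\,e}{R}-\frac{2\pi^2}{\beta\gamma^3R^2}+O(R^{-3}).$$

The spectrum is modulated with period $R/e$, and it becomes flat only at $E\gg\gamma^3R^2$.

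In the next section we need sharp energy windows of a fixed width $\delta>0$. In (3.8), put $\lambda=ia/\sqrt\omega$ and shift $\omega\to\omega+iu$, using $g_{\omega+iu}=g_\omega\,e^{2i\tau u(E-\omega)+\tau u^2}$. This gives the joint characteristic function of $E-\omega$ and $(q-v\omega)/\sqrt\omega$ in the positive measure $\mu Eg_\omega$. It tends to $e^{-\tau u^2-a\cdot\Sigma a/2}$.

By Lévy's continuity theorem these measures converge weakly. Integrating the indicator of the window divided by $g_\omega$, we find

$$\int_{\omega\le E\le\omega+\delta}\mu\,E\,e^{ia\cdot(q-vE)/\sqrt\omega}\ \longrightarrow\ \delta\,e^{-a\cdot\Sigma a/2},\tag{3.11}$$

uniformly for bounded $a$.

We can also fix the winding exactly. From here on $v$ and $\Sigma$ are restricted to the torus directions when they act on $y$. Let $\phi_t$ be the centered Gaussian density on $\mathbb R^p$ with covariance $t\Sigma$. Average $e^{-ia\cdot y}S(\omega,ia)$ over $a\in\mathbb R^p/2\pi L^*$. The sum in (3.7) unfolds, and the strings with the given $y$ contribute

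$$|L|\int_{\mathbb R^p}\frac{d^pa}{(2\pi)^p}\,e^{-ia\cdot y+\omega\psi(ia)+\psi(ia)^2/4\tau}+O(e^{-\Delta\operatorname{Re}\omega}).$$

By (3.6) and the Gaussian decay of $e^{\psi^2/4\tau}$, the region $|a|>1$ is exponentially small. In the region $|a|\le1$ we rescale $a\to a/\sqrt\omega$, and (3.6) supplies a dominating Gaussian. The result is $|L|\,\omega^{-p/2}[\phi_1((y-v\omega)/\sqrt\omega)+o(1)]$, uniformly in $y$. It is unchanged by the shift $\omega\to\omega+iu$.

Lévy's theorem now applies as before along any sequence on which $(y-v\omega)/\sqrt\omega$ converges. Along sequences on which it tends to infinity, the total mass is $o(\omega^{-p/2})$. Let $\rho(\omega,y)$ be the integral of $\mu E$ over strings with the given $y$ and with $\omega\le E\le\omega+\delta$. Then, uniformly in $y$,

$$\rho(\omega,y)=\frac{\delta\,|L|}{\omega^{p/2}}\Big[\phi_1\Big(\frac{y-v\omega}{\sqrt\omega}\Big)+o(1)\Big].\tag{3.12}$$

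## 4. Final state at fixed energy and string charge

At disk level the outgoing state is coherent [2]:

$$|\Psi\rangle=\exp\Big(\sum_s\alpha_sa_s^\dagger\Big)|0\rangle ,$$

where the $|\alpha_s|^2$ define the measure $\mu$. Its $n$-string component has weight $\mu^{\otimes n}/n!$, and its total norm is infinite. Let $Z(dH,Y)$ be the weight of total energy $H=\sum E_i$ and total charge $Y=\sum y_i$.

Project onto charge $Y$ and energy $M\le H\le M+\delta$. The squared norm

$$Z_\delta(M,Y)=Z([M,M+\delta],Y)$$

is finite, because every string has $E\ge E_0$. We first find its behavior at large $M$, and then the distribution of the strings. The strategy is that used for logarithmic combinatorial structures [17], extended here to a conserved lattice charge.

We begin with the transform

$$\sum_Y\int Z(dH,Y)\,e^{-sH/M+ia\cdot(Y-vH)/\sqrt M}=\exp\int\mu\;e^{-sE/M+ia\cdot(y-vE)/\sqrt M}.\tag{4.1}$$

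For $a=0$ we need the existence of a constant $C>0$ such that

$$\int\mu\,e^{-sE}=\log(C/s)+o(1),\qquad s\to0 .\tag{4.2}$$

To see this, let $f_s(\omega)=e^{-s\omega}/\omega$ for $\omega\ge1$, and zero otherwise. By (3.8),

$$\int d\omega\,f_s(\omega)\,S(\omega,0)=-\log s+\text{const}+o(1).$$

The left side equals $\int\mu\,E\,(g_0*f_s)(E)$. Since $|f_s'|\le\omega^{-2}$ for $\omega>1$, we have $g_0*f_s-f_s=O(E^{-2})$ uniformly in $s$. The measure $\mu E$ has bounded mass in unit intervals, so the integral of this difference has a limit as $s\to0$ by dominated convergence. This proves (4.2).

The dependence of the exponent in (4.1) on $a$ is given by

$$\int\mu\,e^{-sE/M}\big(e^{ia\cdot(y-vE)/\sqrt M}-1\big)\ \longrightarrow\ \int_0^\infty\frac{dt}{t}\,e^{-st}\big(e^{-t\,a\cdot\Sigma a/2}-1\big)=\log\frac{s}{s+a\cdot\Sigma a/2}.$$

For $E\ge\varepsilon M$ this limit follows by summing (3.11) over windows. For smaller $E$, the moments (3.9) bound $\int\mu\,|y-vE|$ over the window $[n,n+1]$ by $O(n^{-1/2})$. That region therefore contributes only $O(\sqrt\varepsilon)$.

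Thus (4.1) divided by $M$ tends to $C/(s+a\cdot\Sigma a/2)$. Put $t=H/M$ and $z'=(Y-vH)/\sqrt M$. The continuity theorem for Laplace–Fourier transforms gives

$$M^{-1}Z\ \longrightarrow\ C\,dt\,\phi_t(z')\,d^pz' ,\tag{4.3}$$

weakly on bounded ranges of $t$.

This is a coarse-grained statement, and we must localize it to one energy window and one lattice point. Insert $H=\sum E_i$ and single out one string. This gives the exact relation

$$\int_{M\le H\le M+\delta}H\,Z(dH,Y)=\sum_{Y'}\int Z(dH',Y')\,\rho(M-H',\,Y-Y').\tag{4.4}$$

The left side is $(M+O(\delta))\,Z_\delta(M,Y)$. Let $z=(Y-vM)/\sqrt M$, and split the right side at $H'=(1-\varepsilon)M$, with $0<\varepsilon<1/4$.

For $H'\le(1-\varepsilon)M$, equation (3.12) gives $\rho=\delta|L|M^{-p/2}[\phi_{1-t}(z-z')+o(1)]$. As functions of $(t,z')$, the $\phi_{1-t}(z-z')$ are bounded and equicontinuous, so (4.3) can be applied uniformly in $z$. Since $\phi_t*\phi_{1-t}=\phi_1$, this region contributes

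$$C\delta\,|L|\,M^{1-p/2}\big[(1-\varepsilon)\,\phi_1(z)+o(1)\big].$$

In the other region the chosen string has $E\le\varepsilon M+\delta$. Define the finite quantity

$$K(M)=\sup_{0\le M'\le M,\ Y'}\ M'^{\,p/2}Z_\delta(M',Y').$$

Integrating over $H'$ first, we bound this region for large $M$ by

$$\int_{E\le\varepsilon M+\delta}\mu\,E\;Z_\delta(M-E,\,Y-y)\ \le\ C_1\,\varepsilon\,M^{1-p/2}K(M),$$

with $C_1$ independent of $\varepsilon$.

First choose $\varepsilon$ so that $C_1\varepsilon\le1/2$. Then (4.4) gives $K(M)\le\text{const}+K(M)/2$, so $K$ is bounded. Now take $M\to\infty$ and then $\varepsilon\to0$. The second region drops out, and uniformly in $Y$,

$$Z_\delta(M,Y)=\frac{C\delta\,|L|}{M^{p/2}}\big[\phi_1(z)+o(1)\big].\tag{4.5}$$

The same argument with the charge left free uses (3.11) at $a=0$ in place of (3.12). It gives

$$\sum_YZ_\delta(M,Y)\ \longrightarrow\ C\delta .\tag{4.6}$$

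Equation (4.6) has a direct interpretation. Delaying the decay by a time $t_0$ acts on $|\Psi\rangle$ as $e^{iHt_0}$. A wave packet in $t_0$ therefore produces a state $f(H)|\Psi\rangle$. If $f$ is continuous, of compact support and translated to high energy, the squared norm of this state tends to $C\int|f|^2dH$. Up to one overall constant, the map from such packets to closed string states asymptotically preserves probability.

This depends on the unit coefficient in (3.8). A spectrum $\theta\,dE/E$ would give a weight proportional to $M^\theta$ below energy $M$. The result is a critical string counterpart of the bosonization in [12], and it holds for every subcritical flux.

We now turn to the contents of the normalized projected state. Let $M\to\infty$ with $z$ tending to a finite limit, so that the total charge lies within the spread (4.5) of its classical value. Draw $r$ strings in succession without replacement, each with probability proportional to its energy. Singling out these strings as in (4.4), we find their joint law:

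$$\prod_{i=1}^r\frac{E_i\,\mu(dE_i,dq_i)}{M-E_1-\dots-E_{i-1}+O(\delta)}\ \times\ \frac{Z_\delta\big(M-\sum E_i,\ Y-\sum y_i\big)}{Z_\delta(M,Y)} .\tag{4.7}$$

Introduce the scaled variables

$$t_i=\frac{E_i}{M},\qquad z_i=\frac{y_i-vE_i}{\sqrt M},\qquad u_i=\frac{k_i}{\sqrt M}.$$

Let $\phi^\perp_t$ be the centered Gaussian density on $\mathbb R^d$ with variance $t/\beta\gamma$ per component. In the region $t_i\ge\varepsilon$, $\sum t_i\le1-\varepsilon$, we apply (3.11) to each factor $\mu E$ and (4.5) to the ratio of norms. The limit of (4.7) is our second main result:

$$\boxed{\ \prod_{i=1}^r\frac{dt_i}{1-t_1-\dots-t_{i-1}}\ \ \frac{\phi_{1-\sum t_i}\big(z-\sum z_i\big)}{\phi_1(z)}\ \prod_{i=1}^r\phi_{t_i}(z_i)\,\phi^\perp_{t_i}(u_i)\,d^pz_i\,d^du_i\ }\tag{4.8}$$

This density integrates to one over $t_i>0$, $\sum t_i<1$. No probability is lost as $\varepsilon\to0$, so (4.8) is the full limiting law for every $r$. It does not depend on $E_0$ or $\delta$.

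The first factor of (4.8) says that each string drawn takes a uniformly distributed fraction of the energy that remains. Given the energies, the $z_i$ are the increments of a Brownian bridge from $0$ to $z$ over intervals of length $t_i$. The transverse momenta are independent Gaussians.

After $r$ draws the mean remaining fraction is $2^{-r}$, so the energy fractions arranged in decreasing order converge as well. Their limit is the Poisson–Dirichlet distribution with parameter one, which also governs the cycle lengths of a random permutation [17]. Its moments are known [18]. For the three heaviest strings,

$$\frac{\langle E_{(1)}\rangle}{M}\to0.624\ldots,\qquad \frac{\langle E_{(2)}\rangle}{M}\to0.209\ldots,\qquad \frac{\langle E_{(3)}\rangle}{M}\to0.088\ldots\tag{4.9}$$

For $\vec e\neq0$ they carry the same fractions of the string charge, because $y_i=t_iY+O(\sqrt M)$ in probability.

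Since $t_1$ is uniform, the mean number of strings with energy above $\varepsilon M$ tends to $\log(1/\varepsilon)$. In particular, a single string carries more than half of the energy with probability $\log2$. A mean spectrum $dE/E$ is familiar from the Hagedorn gas in a fully compact space [19]. Here it arises in a pure state, for any number of noncompact transverse directions.

Finally, (4.8) determines how the energy disperses. The transverse velocity $k/E$ of a string drawn according to its energy has the limiting law

$$\sqrt{\beta\gamma M}\ \frac{k}{E}\ \longrightarrow\ \frac{\mathcal G}{\sqrt U},\tag{4.10}$$

where $\mathcal G$ is a standard Gaussian vector in $\mathbb R^d$ and $U$ is independent and uniform on $(0,1)$. For the D1-brane, $\gamma^{-1/2}=(1-e^2)^{1/4}$ is the slowing factor noted in [8].

The velocity profile itself is not Gaussian. The mean fraction of the energy moving faster than $\ell/\sqrt{\beta\gamma M}$ tends to $\langle\min(1,\mathcal G^2/\ell^2)\rangle$. At large $\ell$ this falls only as $d/\ell^2$.

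## 5. Summary

For a D$p$-brane decaying on a torus with general constant flux, the high energy one-string spectrum is given by (3.8), up to exponentially small terms. The emitted strings reproduce the flux, momentum and tachyon matter content of the Born–Infeld fluid. This establishes the extension to higher branes anticipated in [8], and includes magnetic flux and the superstring.

At fixed total energy and charge, the final state is described by (4.8). A few macroscopic strings carry most of the energy, with about 92% on average in the heaviest three. The distribution of their energy fractions is the same for all $p$, all tori and all subcritical fluxes, in both string theories. The fluid relations hold for each heavy string separately, and do not require an average over many strings.

These are statements about homogeneous decay and the disk level coherent state. Identifying the projected state with the true final state is known to be correct in two dimensions [12]. In the critical theories, string interactions may modify the distribution at $M\sim1/g_s$, and we have not controlled those corrections.

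## References

[1] A. Sen, "Rolling tachyon," hep-th/0203211; "Tachyon matter," hep-th/0203265.

[2] N. Lambert, H. Liu and J. Maldacena, "Closed strings from decaying D-branes," hep-th/0303139.

[3] D. Gaiotto, N. Itzhaki and L. Rastelli, "Closed strings as imaginary D-branes," hep-th/0304192.

[4] J. Shelton, "Closed superstring emission from rolling tachyon backgrounds," hep-th/0411040.

[5] G. W. Gibbons, K. Hori and P. Yi, "String fluid from unstable D-branes," hep-th/0009061.

[6] A. Sen, "Open-closed duality at tree level," hep-th/0306137.

[7] K. Nagami, "Closed string emission from unstable D-brane with background electric field," hep-th/0309017.

[8] M. Gutperle and P. Yi, "Winding strings and decay of D-branes with flux," hep-th/0409050.

[9] B. Chen, M. Li and B. Sun, "Dbrane near NS5-branes: with electromagnetic field," hep-th/0412022.

[10] Y. Nakayama, K. L. Panigrahi, S.-J. Rey and H. Takayanagi, "Rolling down the throat in NS5-brane background: the case of electrified D-brane," hep-th/0412038.

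[11] Y. Nakayama, S.-J. Rey and Y. Sugawara, "Unitarity meets channel-duality for rolling/decaying D-branes," hep-th/0605013.

[12] I. R. Klebanov, J. Maldacena and N. Seiberg, "D-brane decay in two-dimensional string theory," hep-th/0305159.

[13] P. Di Vecchia, M. Frau, I. Pesando, S. Sciuto, A. Lerda and R. Russo, "Classical p-branes from boundary state," hep-th/9707068.

[14] P. Mukhopadhyay and A. Sen, "Decay of unstable D-branes with electric field," hep-th/0208142.

[15] S.-J. Rey and S. Sugimoto, "Rolling tachyon with electric and magnetic fields: T-duality approach," hep-th/0301049.

[16] T. Numasawa and I. Tsiares, "Universal dynamics of heavy operators in boundary CFT$_2$," arXiv:2202.01633.

[17] R. Arratia, A. D. Barbour and S. Tavaré, *Logarithmic Combinatorial Structures: a Probabilistic Approach* (EMS, 2003); R. Arratia, "On the central role of the scale invariant Poisson processes on $(0,\infty)$," arXiv:1611.05572.

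[18] L. A. Shepp and S. P. Lloyd, "Ordered cycle lengths in a random permutation," Trans. Amer. Math. Soc. **121**, 340 (1966).

[19] J. L. F. Barbón and E. Rabinovici, "Touring the Hagedorn ridge," hep-th/0407236.
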